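# Gaps in realizable unstable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the mod 2 cohomology of a space or a spectrum is an unstable module whose nilpotent filtration has finite length, then its gaps have bounded length. D. Jiang obtained this conclusion assuming a finiteness condition on the injective hull and a numerical condition on the filtration. We remove both hypotheses, and we do not assume finite type. For a reduced module that is nonzero in a degree $n>0$, every gap has length at most $\max\{70,9n/2\}$, and only polylogarithmically many gaps are longer than 70. The proofs combine a study of weight vectors with Adams' theorem on the Hopf invariant and with a vanishing theorem for the Milnor operations $P_i^k$.

## 1. Introduction

The cohomology of a space is an unstable module over the Steenrod algebra $\mathcal A$, and one would like to know which unstable modules arise in this way. This article concerns the degrees in which such a module can vanish. We work at the prime 2, with reduced mod 2 (co)homology. A module is *realizable* if it is the cohomology of a spectrum. This covers spaces, and it is unaffected by positive or negative suspension.

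The classical restriction on realizable modules is the following.

**Theorem 1 (Adams [1]).** *Let $X$ be a spectrum, $a\ge4$ and $x\in H^*X$. If $Sq^{2^b}x=0$ for all $b<a$, then $Sq^{2^a}x\in\sum_{b<a}\operatorname{Im}Sq^{2^b}$.*

**Definition 1.** A *gap* of length $l$ in $M$ is a set of $l$ consecutive degrees in which $M$ vanishes, preceded and followed by degrees in which it does not. A family of gaps is *rare* if, for some $w$, only $O((\log N)^w)$ of them begin below degree $N$.

**Definition 2.** An unstable module is *reduced* if $x\mapsto Sq^{|x|}x$ is injective on it.

Every unstable module has a nilpotent filtration $M=nil_0M\supset nil_1M\supset\cdots$, with $nil_sM/nil_{s+1}M=\Sigma^sR_s$ and $R_s$ reduced [9, 17]. It has *finite length* if $nil_{m+1}M=0$ for some $m$.

Kuhn [9] used secondary operations to study the realization of finitely generated unstable modules. His realization and strong realization conjectures for spaces are now theorems; see [7] and the further results in [14]. Jiang [8] asked whether a realizable module can have arbitrarily long gaps. For submodules of $\tilde H^*B(\mathbb Z/2)^d$ he bounded the gaps in terms of $2^{d+4}$ and of the first $1+(d-1)2^{d-2}$ differences between successive nonzero degrees. He extended this to nilpotent filtrations of finite length under two assumptions: the $R_s$ embed in a finite sum of copies of $H^*B(\mathbb Z/2)^d$, and the indices of the nonzero $R_s$ never differ by 1, 2, 4 or 8.

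Our first result has no parameter $d$ and no finiteness hypothesis. Write $\alpha(j)$ for the number of ones in the binary expansion of $j$.

**Theorem 2.** *Let $M$ be a realizable reduced unstable module, with $M^n\ne0$ for some $n>0$.*

1. *Every gap of $M$ has length at most $\max\{70,\,9n/2\}$.*
2. *There is an integer $w$ such that, whenever $\alpha(j)\ge w$, the module $M$ is nonzero in one of the degrees $64j+24,\dots,64j+31$. In particular, the gaps of length greater than $70$ are rare.*

Both of Jiang's assumptions can also be removed in the general case.

**Theorem 3.** *For every $m\ge0$ there is a constant $C_m$ with the following property. Let $M$ be a realizable unstable module with $nil_{m+1}M=0$, and suppose that some $R_s$ is nonzero in a degree $n>0$. Then every gap of $M$ has length less than $C_mn^2$, and the gaps of length at least $C_m$ are rare.*

If there is no such $n$, then $M$ vanishes above degree $m$. Hence:

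**Corollary 1.** *The gaps of a realizable unstable module whose nilpotent filtration has finite length are of bounded length.* ∎

Theorem 3 requires a substitute for Theorem 1 in which spheres are replaced by complexes of bounded width. Already for the Moore spectrum, the direct analogue of Theorem 1 is a form of the Kervaire invariant problem [13]. We use instead the Milnor operation $P_i^k=Sq(0,\dots,0,2^k)$, with $2^k$ in the $i$-th place. It has degree $2^k(2^i-1)$.

**Theorem 4.** *Let $m\ge0$, let $\rho\ge2m+2$ be a power of $2$, and let $i\ge k>3\rho^2$. Let $X$ be a spectrum and $q$ an integer. Suppose that $H^{q+d}X=0$ whenever $0<d<2^k(2^i-1)$ and the distance from $d$ to $2^k\mathbb Z$ exceeds $m$. Then $P_i^k$ vanishes on $H^qX$.*

**Remarks.** (1) The hypothesis of Corollary 1 cannot be dropped, as $\bigvee_jS^{2^j}$ shows.

(2) A bound on all gaps must depend on $M$. If $2^l$ divides $n$, the bottom cell of $\mathbb RP_n^{n+l}$ splits off stably. The cofibre of the resulting map $\mathbb RP_{n+1}^{n+l}\to\mathbb RP_n^\infty$ has reduced unstable cohomology with a gap of length $l$.

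(3) Because of $\mathbb HP^\infty$, the constant 70 cannot be lowered below 3. We do not determine the best constant, nor whether the gaps longer than 70 are always finite in number. For small $d$, Jiang's bound can be smaller than ours. Odd primes are not treated.

Section 2 describes the action of certain operations on weight vectors, and Section 3 derives a combinatorial result from it. Theorems 2, 3 and 4 are proved in Sections 4, 5 and 6. Section 6 is independent of the preceding sections.

## 2. Operations on weight vectors

Weight vectors and their lexicographic order are standard tools in the hit problem [18]. The relation between reduced modules and binary expansions goes back to Franjou and Schwartz [6].

Let $H_d=\mathbb F_2[u_1,\dots,u_d]$, with $|u_e|=1$. A monomial is uniquely a product of distinct factors $u_e^{2^a}$. We call such a factor a *bit*, of *level* $a$ and *value* $2^a$.

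**Definition 3.** The *weight vector* of a monomial is $(\omega_0,\omega_1,\dots)$, where $\omega_a$ is the number of its bits of level $a$. Vectors are ordered lexicographically, starting from $\omega_0$. For a homogeneous polynomial $y\ne0$, let $\omega(y)$ be the largest weight vector of its monomials.

We regard a vector as a finite collection of bits placed on levels. Its degree is the sum of their values.

Let $M$ be reduced. Every nonzero homogeneous $x\in M$ has nonzero image under some $\mathcal A$-linear map $f:M\to H_d$, where $d$ may depend on $x$ [10, 17].

**Notation.** Let $\omega(x)$ be the largest of the vectors $\omega(f(x))$. It exists because there are finitely many vectors of each degree. Let $\mathcal W$ be the set of all $\omega(x)$. Let $\mathcal S=\{n:M^n\neq0\}$, which is the set of degrees of the vectors in $\mathcal W$.

If $\omega(x)$ has no bit below level $a$, then every $f(x)$ is a $2^a$-th power. In that case $Sq^{2^b}x=0$ for $b<a$.

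Consider two moves on vectors:

- **(Q)** move one bit to a higher level which is empty;
- **(Z)** for some $e$, raise each of the $e$ highest bits by one level.

**Lemma 1.** *The set $\mathcal W$ is closed under (Q) and (Z). Moreover, if the lowest occupied level of $\omega(x)$ is $a$ and level $a+i$ is empty, then $P_i^ax\ne0$.*

*Proof.* Let a move take $\omega$ to $\omega'$. It suffices to find an operation $\theta$, independent of $d$, with the following property. If $y\in H_d$ has the degree of $\omega$ and $\omega(y)\le\omega$, then all monomials of $\theta y$ have vector at most $\omega'$, and $\omega'$ occurs when $\omega(y)=\omega$. We write $u_J=\prod_{e\in J}u_e$.

Suppose first that (Q) moves a bit from level 0 to level $b$. Take the derivation $\theta=P_b^0$, which sends $u_e$ to $u_e^{2^b}$. On a monomial $\mu=u_Jz^2$,
$$\theta\mu=\sum_{e\in J}u_{J-\{e\}}\,u_e^{2^b}z^2 .$$
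If $\omega(\mu)\le\omega$ differs from $\omega$ below level $b$, all these terms have vector smaller than $\omega'$. Otherwise level $b$ of $\mu$ is empty, and every term has the vector obtained from $\omega(\mu)$ by the same move. Such a term determines $e$ and $\mu$, so there is no cancellation.

Suppose next that (Z) leaves $c\ge0$ bits on level 0 and raises all the others. Take $\theta=Sq^{n-c}$, where $n$ is the degree of $\omega$. By the Cartan formula, $\theta\mu$ is the sum over all ways of keeping bits of total value $c$ and squaring the others. The terms with at least $c$ bits on level 0 are
$$u_L\,u_{J-L}^2\,z^4,\qquad L\subset J,\quad |L|=c .$$
Each has vector $(c,|J|-c,\omega(z))$ and determines $L$ and $\mu$. So $\theta$ has the required property.

Any other move fixes $\omega_0$ and acts on $(\omega_1,\omega_2,\dots)$. By induction there is an operation $\theta$ for this shifted move. Write $\theta$ as a polynomial in the squares, and replace each $Sq^c$ by $Sq^{2c}$ to obtain $\tilde\theta$. Modulo monomials with fewer than $|J|$ bits on level 0, we have $\tilde\theta(u_Jz^2)\equiv u_J(\theta z)^2$. Hence $\tilde\theta$ has the required property.

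The last assertion follows from the first case and the identity $P_i^a(y^{2^a})=(P_i^0y)^{2^a}$. ∎

We will use the following observation.

> $(*)$ If bits of level at most $a$ are added in order of decreasing level, the partial sums pass through every multiple of $2^a$ not exceeding the total.

Indeed, each term divides both $2^a$ and the preceding partial sum.

**Lemma 2.** *Let $\omega\in\mathcal W$ have degree $n=2^{n_1}+\dots+2^{n_p}$, with $n_1<\dots<n_p$.*

1. *For every $a$, some number of the highest bits of $\omega$ have total value $2^a\lfloor n/2^a\rfloor$. Consequently $\mathcal S$ is closed under inserting a zero anywhere in a binary expansion.*
2. *For some $e\ge0$, the set $\mathcal W$ contains the vector with one bit on each of the levels $n_1,\dots,n_p,n_p+1,\dots,n_p+e$ and no other bits.*

*Proof.* For (1), take all bits of level at least $a$ and continue downwards, using $(*)$. Raising the chosen bits by (Z) inserts a zero in position $a$.

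For (2), let $a_1\le a_2\le\cdots$ be the levels of the bits. By (1), each $2^{n_1}+\dots+2^{n_t}$ is the value of an initial segment of this list, and that segment has at least $t$ terms. So $a_t\le n_t$ for $t\le p$. Also $a_t\le n_p$ for all $t$. Now move the bits to the prescribed levels, starting with the highest. At each step the bit is already in place or its destination is empty, so (Q) applies. ∎

## 3. A combinatorial result

Keep a reduced module $M$. Fix an integer $K$ and a set $I\subset\{1,\dots,2^K-1\}$.

**Definition 4.** An integer $j\ge0$ is *good* if $\mathcal S$ meets $2^Kj+I$. The *low* bits of a vector are those of level less than $K$. A vector *splits as* $(j,r)$ if its low bits have total value $r<2^K$ and its other bits have total value $2^Kj$.

Write $v(n)$ for the 2-adic valuation of $n$. Lemma 2(1) and repeated use of (Z) give the following.

> $(**)$ If $0<n\in\mathcal S$ and $v(n)<K$, then some vector of $\mathcal W$ splits as $(j,2^{v(n)})$ for some $j$.

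**Condition (H).** Whenever a vector of $\mathcal W$ splits as $(j,r)$ with $r\in I$ and has an empty level $K+h$ with $h\ge0$, the integer $j+2^h$ is good.

**Proposition 1.** *Assume (H).*

1. *If $2^w-1$ is good, then so is every $j$ with $\alpha(j)\ge w$. In particular, if $0$ is good then every $j$ is good.*
2. *If some integer is good, then $2^w-1$ is good for some $w$.*

*Proof.* (1) By Lemma 2(1), inserting zeros preserves goodness. So it suffices to show that $2^{w+1}-1$ is good. Put $L=K+w$, and choose $\omega\in\mathcal W$ of degree $2^L-2^K+r$ with $r\in I$.

If $\omega_b=1$ for all $K\le b<L$, then $\omega$ splits as $(2^w-1,r)$ and level $L$ is empty. Condition (H) gives the result.

Otherwise let $b$ be the largest level in $[K,L)$ with $\omega_b\ne1$. The bits of level at most $b$ have total value $2^{b+1}-2^K+r$, which lies in $[2^b,2^{b+1})$. Hence $\omega_b=0$. Let $a$ be the highest occupied level below $b$. By $(*)$, some number of the highest bits below level $b$ have total value $2^{a+1}$.

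Use (Z) to raise these bits, together with all bits above level $b$. Level $a+1$ is now occupied and level $b+1$ is empty. Use (Q) to move a bit from the former to the latter. The two moves increase the degree by
$$2^{a+1}+(2^L-2^{b+1})+(2^{b+1}-2^{a+1})=2^L .$$
So $2^{L+1}-2^K+r\in\mathcal S$, as required.

(2) Let $j$ be good, and suppose that it has a zero digit in position $h$, below its leading digit. Lemma 2(2) gives a vector which splits as $(j',r)$ with $r\in I$ and has level $K+h$ empty. Here $j'$ is obtained from $j$ by prefixing ones. By (H), the integer $j'+2^h$ is good, and it has fewer zero digits than $j$. Repeat until none remain. ∎

## 4. Proof of Theorem 2

Let $M$ be reduced and realizable. For $a\ge4$, take
$$K=a+2,\qquad I=[\,3\cdot2^{a-1},\,2^{a+1}).$$

**Lemma 3.** *If a vector of $\mathcal W$ splits as $(j,r)$ with $0<r<2^{a+1}$, then $j$ is good.*

*Proof.* For the given $j$, choose such a vector $\omega(x)$ with $r$ maximal. We may assume $r<3\cdot2^{a-1}$, so that levels $a-1$ and $a$ are not both occupied.

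If level $a-1$ is occupied, move one of its bits to level $a$. If it is empty and a lower level is occupied, move a lower bit to level $a-1$. Either move increases $r$ by a positive amount at most $2^{a-1}$, which contradicts maximality.

So there is a single low bit, on level $a$, and level $a+1$ is empty. Then $Sq^{2^b}x=0$ for $b<a$, while $Sq^{2^a}x=P_1^ax\ne0$ by Lemma 1. By Theorem 1, $M$ is nonzero in degree $2^Kj+2^{a+1}-2^b$ for some $b<a$. This degree lies in $2^Kj+I$. ∎

Condition (H) follows. Indeed, $I$ contains no power of 2, so a vector as in (H) has at least two low bits. Move one of them to level $K+h$ and apply Lemma 3.

For (1), take $a=\max\{4,\lfloor\log_2n\rfloor\}$. A vector of degree $n$ splits as $(0,n)$, so 0 is good by Lemma 3. By Proposition 1, every $j$ is good. Any $2^{a+2}+2^{a-1}-1$ consecutive nonnegative integers contain some $2^Kj+I$. So every gap has length at most
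$$9\cdot2^{a-1}-2\le\max\{70,\,9n/2\}.$$

For (2), choose $0<n'\in\mathcal S$ with $v(n')$ minimal, and take $a=\max\{4,v(n')\}$. By $(**)$ and Lemma 3, some $j$ is good. Elements of $I$ have valuation less than $a$, so minimality forces $a=4$. Proposition 1 now provides $w$. A gap of length greater than 70 contains an interval $[64j+24,64j+31]$, and necessarily $\alpha(j)<w$. There are $O((\log N)^w)$ such integers $j\le N$. ∎

## 5. Proof of Theorem 3

We assume Theorem 4 in this section. Let $\rho$ be the least power of 2 with $\rho\ge2m+2$, and put
$$k_0=3\rho^2+1,\qquad C_m=2^{2k_0+2}+m .$$
Apply Sections 2 and 3 to the reduced module $R=R_0\oplus\dots\oplus R_m$. For $k\ge k_0$, take
$$K=2k+1,\qquad I=\{\,0<r<2^K:\ v(r)<k,\ \alpha(r)\ge2\,\}.$$

**Lemma 4.** *If a vector of $\mathcal W$ splits as $(j,r)$ with $r>0$, and $v(r)<k$ or $r=2^k$, then $j$ is good.*

*Proof.* If $r\notin I$, then $r=2^b$ with $b\le k$. If there are several low bits, level $b$ is empty. Moving a low bit there gives a low sum strictly between $2^b$ and $2^{b+1}$, which lies in $I$.

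If there is only one low bit, we may assume by (Q) that it lies on level $k$. Level $2k$ is empty, so by Lemma 1 the operation $P_k^k$ is nonzero on $R$ in degree $e=2^Kj+2^k$. It is therefore nonzero on $M^{e+s}$ for some $0\le s\le m$.

By Theorem 4, $M^{e+s+d}\ne0$ for some $d$ with $0<d<2^{2k}-2^k$ whose distance to $2^k\mathbb Z$ exceeds $m$. Hence $e+d'\in\mathcal S$ for some $d'$ with $|d'-d|\le m$. The number $2^k+d'$ lies strictly between $2^k$ and $2^{2k}$ and is not divisible by $2^k$. So it belongs to $I$. ∎

To check (H), let a vector split as $(j,r)$ with $r\in I$, and let level $K+h$ be empty. Put $b=v(r)$. If some low bit has level different from $b$, move it to level $K+h$. The remaining low sum is nonzero and has valuation at most $b$, so Lemma 4 applies. Otherwise there are at least three low bits, all on level $b$. Move one to level $K+h$ and another to level $b+1$. The resulting vector splits as $(j+2^h,r)$. So (H) holds.

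If $j$ is good, then $M$ is nonzero somewhere in $[2^Kj,\,2^K(j+1)+m)$. Every gap of length at least $2^{K+1}+m$ contains an interval of this form.

First take the least $k\ge k_0$ with $2^k>n$, so that $2^k\le2^{k_0}n$. A vector of degree $n$ splits as $(0,n)$. By Lemma 4 and Proposition 1, every $j$ is good. So every gap has length less than $2^{2k+2}+m\le C_mn^2$.

Next choose $0<n'\in\mathcal S$ with $v(n')$ minimal, and take $k=\max\{k_0,v(n')\}$. By $(**)$ and Lemma 4, some $j$ is good. Minimality then forces $k=k_0$. By Proposition 1, $\alpha$ is bounded on the integers that are not good. So the gaps of length at least $C_m$ are rare. ∎

## 6. Proof of Theorem 4

The obstruction comes from a Milnor primitive acting on the homology of $\Omega^2S^3$. Double loop spaces of spheres were used together with Ravenel's Thom spectra by Devinatz, Hopkins and Smith [5]. Mahowald, Ravenel and Shick [11] use loop spaces of spheres to produce differentials on classes $h_{i,j}$. We borrow both ideas.

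Spectra are 2-local, and $H=H\mathbb F_2$. Put
$$g=2^i-1,\qquad N=2^kg,\qquad \kappa=3\rho .$$
The hypotheses give
$$3m+\rho\le\kappa,\qquad k\ge2\kappa,\qquad 2^{k-\kappa}>2\kappa,\qquad i>\rho\kappa .$$
We take $q=0$ and suppose, for a contradiction, that $P_i^kx\ne0$ for some $x\in H^0X$.

### Reduction to a finite complex

**Lemma 5.** *There is a finite spectrum $W$ with cells only in dimensions $2^kc+o\ge0$, where $0\le c<g$ and $-m\le o\le2m$, and a map $S^{N-1}\to W$ in whose cofibre $P_i^k:H^0\to H^N$ is nonzero.*

*Proof.* Call $d$ *forbidden* if Theorem 4 assumes $H^dX=0$. Construct $U\to H$, starting from the unit $S^0\to H$. For each $d\ge1$ that is not forbidden, attach finitely many $d$-cells to kill $\pi_{d-1}$ of the fibre.

Let $F$ be the fibre of $U^\wedge_2\to H$. The obstructions to lifting $x$ to $U_2^\wedge$ lie in $H^d(X;\pi_{d-1}F)$. If $d$ is not forbidden, the coefficients vanish. If $d$ is forbidden, the group vanishes because $H^dX=0$ and the coefficients form a finitely generated $\mathbb Z_2$-module. So $x$ lifts, and $P_i^k$ is nonzero on $H^0$ of the $N$-skeleton of $U$.

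This skeleton is the cofibre of a map $\Sigma^{N-1}Z\to U'$, where $U'$ is the $(N-2^k+m)$-skeleton and $Z$ has cells in dimensions $[-m,0]$. Take $W=Z^\vee\wedge U'$ and the adjoint map $S^{N-1}\to W$. Every tensor factor in the coproduct of $P_i^k$ has degree divisible by $g>m$, so those of positive degree act trivially on $H^*Z^\vee$. By the Cartan formula, $P_i^k$ remains nonzero in the cofibre of the adjoint. ∎

Let $Z_c$ be the subquotient of $W$ formed by the cells of dimensions $2^kc+o$. We call it the $c$-th *block*, and we call $o$ the *offset*. The block $Z_0$ is a subcomplex with cells in dimensions $[0,2m]$.

### The spectrum $T$

Let $T$ be Ravenel's spectrum $T(i-1)$. It maps to $BP$, and
$$H_*T=\mathcal A_*\square_\Gamma\mathbb F_2\subset\mathcal A_*,\qquad \Gamma=\mathcal A_*/(\xi_1^2,\dots,\xi_{i-1}^2).$$
It is a unital retract of the $E_2$-ring $G=X(2^{i-1})$, the Thom spectrum over $\Omega SU(2^{i-1})$ [16, §6.5]. It admits an $E_1$-ring structure [2].

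A comodule map into $\mathcal A_*$ is determined by its effect in degree 0. Hence the product of $T$ induces the usual product on $H_*T$, and the retraction $G\to T$ is multiplicative in homology.

**Lemma 6.** *As a $\Gamma$-comodule, $H_*W=\bigoplus_cH_*Z_c$.*

*Proof.* On $H^*W$, a square $Sq^{2^j}$ with $j<k$ stays within a block and raises the offset. One with $j\ge k$ preserves the offset. So an operation that acts nontrivially has degree congruent modulo $2^k$ to an element of $[0,3m]$.

The algebra $\Gamma^*$ is generated by the $P_p^j$ with $j=0$ or $p\ge i$. There are three cases.

- If $p<k$, then $j=0$ and the degree is less than $2^{k-1}$. The operation stays within a block.
- If $p\ge k$ and $j<k$, the degree is $-2^j$ modulo $2^k$. The operation acts trivially.
- If $j\ge k$, the degree is at least $N>\dim W$. The operation acts trivially. ∎

Write $E^{s,t}=\operatorname{Ext}^{s,t}_\Gamma(\mathbb F_2,\mathbb F_2)$. The May spectral sequence [16, §3.2] computes $E$ from the polynomial algebra on classes $h_{p,j}=[\xi_p^{2^j}]$ of bidegree $(1,2^{p+j}-2^j)$, where $j=0$ or $p\ge i$. Those with $p\le i$ are cocycles, because $\xi_p$ is then primitive in $\Gamma$.

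Let $V$ be the part of $\mathbb F_2[h_{i,1},h_{i,2},\dots]$ of internal degree $N$.

**Lemma 7.** *Let $s\le\kappa$ and $|u|\le\kappa$.*

1. *If $0\le c<g$ and $E^{s,2^kc+u}\ne0$, then $\alpha(c)\le\kappa$.*
2. *The product $V\otimes E^{*,u}\to E^{*,N+u}$ is bijective in cohomological degree $s$.*

*Proof.* Consider a monomial with at most $\kappa$ factors $h_{p,j}$ and internal degree $2^kc+u$, where $0\le c\le g$. Put $A=\sum2^{p+j}$ and $B=\sum2^j$, with sums over its factors. Then
$$A=2^kc+u+B,\qquad \alpha(A)\le\kappa .$$
Let $B'$ be the contribution to $B$ of the factors with $p\ge i$. We have $B\le B'+\kappa$ and $gB'\le2^kc+u$.

A nonnegative integer less than $2^k$ with at most $\kappa$ binary ones is at most $2^k-2^{k-\kappa}<2^k-2\kappa$. Suppose $B'<2^k$. Applied to $B'$, this bound gives $u+B<2^k$. Applied to the residue of $A$ modulo $2^k$, it excludes $-\kappa\le u+B<0$. Hence $0\le u+B<2^k$, and $\alpha(c)\le\alpha(A)\le\kappa$. Since $c<g$ implies $B'<2^k$, this proves (1).

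If $c=g$, then $\alpha(c)=i>\kappa$, so $B'\ge2^k$. As the degree is at most $N+\kappa<N+g$, we must have $B'=2^k$, and no factor has $p>i$. The factor $h_{i,0}$ cannot occur, since writing $2^k$ as a sum of powers of 2 that includes 1 takes at least $k+1$ terms. So the monomial is the product of a monomial of $V$ with a monomial of degree $u$ in the $h_{p,0}$, $p<i$.

All these products are cocycles. May differentials preserve internal degree, so none of the products is hit, and they form a basis of $E^{s,N+u}$. Finally, $E$ is polynomial on the $h_{p,0}$ in internal degrees at most $\kappa$. This proves (2). ∎

### Synthetic spectra

To keep track of Adams differentials of bounded length, we use Pstrągowski's stable symmetric monoidal category of $H$-synthetic spectra [15]. We need the following facts.

- There is a symmetric monoidal functor $\nu$ from spectra. It preserves the cofibre sequences that are short exact in homology.
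- Put $Y(j)=(\Sigma\nu S^{-1})^{\otimes j}\otimes Y$. There is a natural map $\lambda:Y(1)\to Y$, and inverting $\lambda$ in $\nu X$ recovers $X$.
- The object $\nu S^0/\lambda$ is a commutative algebra. Its modules embed, fully faithfully and symmetric monoidally, in the stable category of $\mathcal A_*$-comodules, and $\nu X/\lambda$ corresponds to $H_*X$.
- The bigraded homotopy of $\nu H$ is $\mathbb F_2[\lambda]$.

Write $\pi^{s,t}Y=[\Sigma^{-s}\nu S^t,Y]$. Then
$$\pi^{s,t}(Y(j))=\pi^{s+j,t+j}Y,\qquad \pi^{s,t}(\nu(T\wedge X)/\lambda)=\operatorname{Ext}^{s,t}_\Gamma(\mathbb F_2,H_*X).$$
The object $Y/\lambda^\rho$ is an iterated extension of the $(Y/\lambda)(j)$ with $0\le j<\rho$. For a spectrum $D$, the notation $D\otimes Y$ means the tensoring over spectra that every presentable stable category has. It does not mean $\nu D\otimes Y$.

Put $Y=\nu(T\wedge W)$ and $Y'=\nu(T\wedge Z_0)$. Lemmas 8 and 9 below contradict each other.

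### Removing the intermediate blocks

**Lemma 8.** *Some class in $\pi^{1,N}(Y'/\lambda^\rho)$ has nonzero reduction modulo $\lambda$.*

*Proof.* We work in left $\nu T$-modules. By Lemma 6 and the isomorphism $H_*T\otimes H_*W\cong\mathcal A_*\square_\Gamma H_*W$,
$$Y/\lambda=\bigoplus_{0\le c<g}Y_c,\qquad Y_c=\nu(T\wedge Z_c)/\lambda,\qquad Y_0=Y'/\lambda .$$
The cofibre sequence $W\to W\cup e^N\to S^N$ of Lemma 5 is short exact in homology, so it gives a class $\gamma\in\pi^{1,N}Y$. Modulo $\lambda$, this is the class of the corresponding extension of $\Gamma$-comodules. Its component in $Y_0$ is nonzero, because $P_i^k\in\Gamma^*$ links degrees 0 and $N$.

For $0\le j<\rho$, call $Y_c(j)$ *near* if $\alpha(c)\le(\rho-1-j)\kappa$, and *far* otherwise. Each $Y_0(j)$ is near. We claim that
$$[Y_{c'}(j'),\Sigma Y_c(j)]_{\nu T}=0\quad\text{if } j'<j,\ Y_{c'}(j')\text{ is far and }Y_c(j)\text{ is near.}\tag{1}$$
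Indeed, $Y_{c'}$ is the cofibre of $\lambda$ on the free module $\nu T\otimes\nu Z_{c'}$. Filter the homology of both blocks by degree. The group in (1) is then built from subquotients of groups $E^{s,2^k(c'-c)+u}$ with $s\le\rho$ and $|u|\le3m+\rho$. These vanish if $c'<c$. If $c'\ge c$, they vanish by Lemma 7(1), since $\alpha(c'-c)\ge\alpha(c')-\alpha(c)>\kappa$.

We now construct compatible maps $F_j\to Y/\lambda^j$ for $0\le j\le\rho$, with two properties:

- $F_j$ is an iterated extension of far objects $Y_{c'}(j')$ with $j'<j$;
- the cofibre $Q_j$ of $F_j\oplus Y'/\lambda^j\to Y/\lambda^j$ is an iterated extension of near objects $Y_c(j')$ with $c\ne0$.

Start with $F_0=0$. Given $F_j$, consider the cofibre sequence
$$(Y/\lambda)(j)\to Y/\lambda^{j+1}\to Y/\lambda^j\to\Sigma(Y/\lambda)(j).$$
By (1), the composite $F_j\to\Sigma(Y/\lambda)(j)$ factors through the suspension of the sum of the far summands. Let $F_{j+1}$ be the fibre of this factorization. It maps to $Y/\lambda^{j+1}$. Comparing cofibre sequences shows that $Q_{j+1}$ is an extension of $Q_j$ by the near summands $Y_c(j)$ with $c\neq0$. This completes the construction.

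If $Y_c(j)$ is near and $c\ne0$, then $\alpha(g-c)=i-\alpha(c)>\kappa$. Lemma 7(1) gives $\pi^{1,N}(Y_c(j))=0$. Hence $\pi^{1,N}Q_\rho=0$, and the image of $\gamma$ in $Y/\lambda^\rho$ lifts to $F_\rho\oplus Y'/\lambda^\rho$.

The map $F_\rho\to Y/\lambda$ factors through $F_1$, so it has no component in $Y_0$. The second component of the lift is therefore nonzero modulo $\lambda$. ∎

### The obstruction

**Lemma 9.** *Every class in $\pi^{1,N}(Y'/\lambda^\rho)$ reduces to zero modulo $\lambda$.*

*Proof.* Let $l=2^{k-1}$, and let $\eta$ be the permutation bundle over the classifying space of the braid group $B_l$. Let $D$ be the Thom spectrum of $-\eta$, a finite spectrum. The bundle $2\eta$ is trivial, and the Thom spectrum of $\eta$ is the Snaith summand of weight $l$ of $\Omega^2S^3$ [4]. So $D$ is the $2l$-fold desuspension of that summand.

We recall the homology from [3]. We have $H_*(\Omega^2S^3_+)=\mathbb F_2[x_1,x_2,\dots]$, where $x_j$ has degree $2^j-1$ and weight $2^{j-1}$, and $x_{j+1}$ is the cup-one square of $x_j$. Hence $H_{-s}D$ has a basis consisting of the monomials of weight $l$ with $s$ factors. In particular, $H_{-1}D$ is spanned by $x_k$.

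The Nishida relations give $Sq^1_*x_{j+1}=x_j^2$ and $Sq^{2^e}_*x_j=0$ for $e\ge1$. Write $\rho=2^p$, and let $Q=P_p^0$ be the Milnor primitive of degree $\rho-1$. The formula $P^0_{e+1}=[Sq^{2^e},P^0_e]$ and the Cartan formula give
$$Q_*x_k=x_{k-p}^{\rho}\ne0.\tag{2}$$

The first cell of $BP$ relative to $T$ has dimension $2g$. Its attaching map gives a class in $\pi^{1,2g}\nu T$. The reduction of this class is nonzero, because $H_*BP$ has no comodule primitives in positive degree. It therefore equals $h_{i,1}$.

Map this class into the $E_2$-algebra $\nu G$ and take its $l$-th extended power. Since $2\eta$ is trivial, so is the action of $B_l$ on $(\nu S^{2g})^{\otimes l}$. We obtain
$$\nu S^N\otimes D\simeq\big((\Sigma^{-1}\nu S^{2g})^{\otimes l}\big)_{hB_l}\longrightarrow\nu G\longrightarrow\nu T.\tag{3}$$

Modulo $\lambda$, the $E_2$-algebra $\nu G$ is the ordinary commutative comodule algebra $H_*G$, and $H_*G\to H_*T$ is a map of commutative algebras. The cup-one square on $\operatorname{Ext}^1$ is the algebraic operation $Sq^0$. It sends the class $[\xi]$ of a primitive element to $[\xi^2]$ [12]. So (3) sends each monomial in the $x_j$ to the same monomial in the $h_{i,j}$, and it identifies $H_{-*}D$ with $V$.

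Using the product of $T$, we obtain from (3) a map
$$\Psi:\nu S^N\otimes D\otimes\nu T\to\nu T .$$
Let $C$ be its cofibre. By Lemma 7(2), $\pi^{s,t}(C/\lambda)=0$ for $s<\kappa$ and $|t-N|\le\kappa$. The object $(C\otimes\nu Z_0)/\lambda^\rho$ is an iterated extension of objects $\nu S^o\otimes(C/\lambda)(j)$ with $0\le o\le2m$ and $0\le j<\rho$. Its group $\pi^{1,N}$ therefore vanishes. So $\Psi$ induces a surjection
$$\pi^{1,0}(D\otimes Y'/\lambda^\rho)\longrightarrow\pi^{1,N}(Y'/\lambda^\rho).$$

It remains to show that every class $\beta$ in the source reduces to zero. Its reduction lies in
$$\pi^{1,0}(D\otimes Y'/\lambda)=H_{-1}D\otimes H_0Z_0,$$
so it has the form $x_k\otimes z$. Suppose $z\ne0$, and choose $y:T\wedge Z_0\to H$ with value 1 on $1\otimes z$. Then $Qy=0$, because $Q$ is a derivation of odd degree $\rho-1>2m$ and $H^*T$ is concentrated in even degrees. Hence the composite
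$$\pi^{1,0}(D\otimes Y'/\lambda^\rho)\xrightarrow{\ y\ }\pi^{1,0}(D\otimes\nu H/\lambda^\rho)\xrightarrow{\ Q\ }\pi^{1,0}(D\otimes\nu\Sigma^{\rho-1}H/\lambda^\rho)$$
is zero.

For $0\le e<\rho$, the description of the homotopy of $\nu H$ shows that the natural maps of spectra
$$\Sigma^eH\longleftarrow\operatorname{map}(\nu S^0,\nu\Sigma^eH)\longrightarrow\operatorname{map}(\nu S^0,\nu\Sigma^eH/\lambda^\rho)$$
are equivalences. So the second arrow of the composite is $Q_*:H_{-1}D\to H_{-\rho}D$, and the first sends $\beta$ to $x_k$. This contradicts (2). Hence $z=0$. ∎

Lemmas 8 and 9 are incompatible, so $P_i^kx=0$. This proves Theorem 4, and completes the proofs of Theorem 3 and Corollary 1. ∎
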